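\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\CSp{\operatorname{CSp}}
\def\Gr{\operatorname{Gr}}
\def\id{\operatorname{id}}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cV{\mathcal V}
\def\fl{\mathfrak l}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}

\title[Geometric structures modeled on horospherical varieties]{Rigidity and flexibility of geometric structures modeled on horospherical varieties of Picard number one}
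\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth nonhomogeneous projective horospherical variety of Picard number one. Consider a geometric structure modeled on $X$, defined outside codimension two on a compact K\"ahler manifold $M$. We prove that $M$ is $X$, with its standard structure, as soon as a canonical subbundle of $TM$ has positive degree on one standard rational curve. For uniruled $M$, this condition is also necessary for local flatness. It cannot be omitted: when $X$ has depth one, every projective manifold of the same dimension, subject to a parity condition, carries nonflat structures modeled on $X$. This corrects and extends a theorem of S.~Kim.
\end{abstract}

\maketitle

\section*{Introduction}

Hwang and Mok \cite{HM} showed that a uniruled projective manifold with an irreducible reductive $G$-structure is a Hermitian symmetric space. The smooth nonhomogeneous projective horospherical varieties of Picard number one, classified by Pasquier \cite{Pa}, provide a natural nonreductive version of this problem. The open orbit of $\Aut(X)$ in such a variety $X$ has a complement of codimension at least two, and it carries a distribution with a $G_0$-structure. Following Kim \cite{Kim}, a structure of the same type, defined outside codimension two on a manifold $M$, is said to be \emph{modeled on $X$}.

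The main theorem of \cite{Kim} asserts that such a structure is locally equivalent to the standard one whenever $M$ is Fano of Picard number one. Later, Hwang and Li, and Hong and Kim, obtained a global result for the structures that come from varieties of minimal rational tangents.

\begin{theorem}[\cite{HL1}, \cite{HL2} and \cite{HK}]\label{known}
A Fano manifold of Picard number one is biholomorphic to $X$ if its variety of minimal rational tangents at a general point is projectively equivalent to that of $X$.
\end{theorem}

In this paper, we give a global characterization of $X$ which assumes nothing about the Picard number, the ampleness of $-K_M$, or the varieties of minimal rational tangents. The open orbit of $X$ is a vector bundle over a rational homogeneous manifold. Accordingly, a structure modeled on $X$ determines a subbundle $F\subset TM$, which on $X$ is tangent to the fibers. Define the rational number $\rho$ by $c_1(F)=\rho\,c_1(X)$ on $X$. Let $\mu$ be the depth of the distribution. A rational curve $f$ is \emph{standard} if $f^*TM\cong\cO(2)\oplus\cO(1)^p\oplus\cO^q$.

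\begin{maintheorem}[Theorem \ref{main}]
Let $M$ be a compact K\"ahler manifold with a geometric structure modeled on $X$. If $\mu=1$, assume that $M$ is uniruled. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $F$ has positive degree on some standard rational curve.
\item[\rm(2)] $c_1(F)=\rho\,c_1(M)$ in $H^2(M,\mathbb R)$.
\item[\rm(3)] The structure is locally equivalent to the standard one.
\item[\rm(4)] A biholomorphism $M\to X$ carries the structure to the standard one.
\end{enumerate}
\end{maintheorem}

For a Fano manifold of Picard number one, (1) just says that $c_1(F)>0$. Our second result shows that this is not automatic. The models of depth one are $(B_3,\alpha_1,\alpha_3)$ and $(C_m,\alpha_m,\alpha_{m-1})$ for $m\ge2$.

\begin{theorem}[Theorem \ref{flex}]\label{introflex}
Suppose that $\mu=1$, and let $M$ be any projective manifold with $\dim M=\dim X$. If $X=(C_m,\alpha_m,\alpha_{m-1})$ and $4\mid m$, assume that $K_M$ has a square root. Then $M$ carries geometric structures modeled on $X$ that are not locally equivalent to the standard one.
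\end{theorem}

The smooth quadric always satisfies these assumptions. Thus the main theorem of \cite{Kim} (Theorem 4.7 there) is false for every model of depth one. It is deduced from the existence of Cartan connections (Proposition 4.4 there), which is argued for all models at once. We therefore use neither statement, and take from \cite{Kim} only the definitions and the description of $\mathfrak{aut}(X)$. For $\mu\ge2$ we do not decide whether (1) is automatic on a Fano manifold. Also, Theorem \ref{known} does not assume that a structure is given in codimension one, so it is not a special case of the Main Theorem.

Our method is to use a Cartan connection only in the directions transverse to $F$, where the geometry is parabolic. The rest of the structure is then governed by a Bernstein--Gelfand--Gelfand operator. The use of splitting types to kill tensors goes back to \cite{HM}, and the use of rational curves to flatten Cartan connections to Biswas and McKay \cite{BM}. Obtaining flatness from the successive vanishing of sections is also the strategy of \cite{HL1}, \cite{HL2} and \cite{HK}.

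Section \ref{s1} describes the models and the transverse connection. In Section \ref{s2} we show that this connection exists under (1), and in Section \ref{s3} we prove the vanishing results. The Main Theorem is proved in Section \ref{s4}, and Theorem \ref{introflex} in Section \ref{s5}.

Manifolds are connected, and all objects are holomorphic. We use the deformation theory of free rational curves from \cite[II.3, II.7]{Kol}, which applies equally to complex manifolds.

\section{Horospherical varieties and Cartan connections}\label{s1}

\subsection{The models}
We recall the following from \cite[Section 1]{Pa} and \cite[Section 2]{Kim}. Write $X=(L,\alpha,\beta)$ with $L$ simple and simply connected, and put $n=\dim X$. The Lie algebra of $G=\Aut(X)$ is $\fg=(\fl\oplus\CC)\ltimes U$, where $U$ is an irreducible $L$-module. The root $\alpha$ defines a gradation $\fl=\bigoplus_{|p|\le\mu}\fl_p$ with negative part $\fl_-$, a maximal parabolic subgroup $P$, and its Levi factor $L_0$. A bar denotes the image in the adjoint group. Put $Y=L/P$, and let $D_Y\subset TY$ correspond to $\fl_{-1}$.

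Let $W$ be the lowest eigenspace of the grading element on $U$, and let $U_0$ be the next one. They are listed below as modules over $[\fl_0,\fl_0]$. The action $\fl_{-1}\times U_0\to W$ is the contraction, and $Q$ has dimension $m-1$, $2m-2r$ and $2$ in cases I, IV and V, respectively.
\[
\begin{array}{c|l|c|c|c|c}
 & X & \mu & r=\dim W & \fl_{-1} & U_0\\ \hline
\mathrm{I} & (B_m,\alpha_{m-1},\alpha_m),\ m\ge3 & 2 & 2 & Q\otimes\Sym^2W & Q^*\otimes W^*\\
\mathrm{II} & (B_3,\alpha_1,\alpha_3) & 1 & 4 & \wedge^2_0W & W^*\\
\mathrm{III} & (C_m,\alpha_m,\alpha_{m-1}),\ m\ge2 & 1 & m & \Sym^2W & W^*\\
\mathrm{IV} & (C_m,\alpha_r,\alpha_{r-1}),\ 2\le r<m & 2 & r & Q\otimes W & Q^*\\
\mathrm{V} & (F_4,\alpha_2,\alpha_3) & 3 & 3 & Q\otimes\Sym^2W & Q^*\otimes W^*\\
\mathrm{VI} & (G_2,\alpha_2,\alpha_1) & 2 & 2 & \Sym^3W & \Sym^2W^*
\end{array}
\]
In case II, $W$ is symplectic and $\wedge^2_0W$ is the primitive part of $\wedge^2W$. The gradation of $\fl$ is a contact gradation in case I with $m=3$ and in case VI. These two models and those of depth one will be called \emph{special}.

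Viewed as a quotient $P$-module of $U$, the space $W$ defines a homogeneous bundle $E$ on $Y$, generated by its sections $U$. The open $G$-orbit $X^o$ is the total space of $E$, on which $U$ acts by translations. Its complement has codimension at least two.

Put $\fm=\fl_-\oplus W$, with $W$ central of degree $-1$, and $\fg_{-1}=\fl_{-1}\oplus W$. The group $G_0=R\ltimes U_0$ acts on $\fm$. Here $R$ is generated by the image of $L_0$ and the scalars $\CC^*$ on $W$, so that $R/\CC^*=\bar L_0$, and $U_0$ acts through $U_0\subset\Hom(\fl_{-1},W)$.

\begin{definition}[\cite{Kim}]
A \emph{$G_0$-structure} on a manifold is a regular differential system $D$ with symbol algebra $\fm$, together with a reduction of its graded frame bundle to $G_0$. The \emph{standard} one is the $G$-invariant structure on $X^o$. A \emph{geometric structure of $M$ modeled on $X$} is a $G_0$-structure on the complement $M^o$ of an analytic subset of codimension at least two. It is \emph{locally flat} if its restriction to some nonempty open set is equivalent to the standard structure on an open subset of $X^o$.
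\end{definition}

If $\mu=1$, then $D=TM^o$. A subset must be removed in this case too, as $X$ itself shows.

The submodule $W$ defines the subbundle $F\subset D$. Put $N=TM^o/F$. Each frame of the structure gives a splitting of $D_x\to(D/F)_x$, which we call \emph{admissible}. The admissible splittings at $x$ form a coset of $U_0\subset\Hom(D/F,F)_x$. These cosets and the induced $R$-structure on $F\oplus D/F$ determine the $G_0$-structure. At a point $v\in E_y$ of $X^o$, the admissible splittings are the maps $du_y|_{D_Y}$ for $u\in U$ with $u(y)=v$.

By Levi's extension theorem, $F$ and $D$ extend to coherent subsheaves of $TM$. Thus their determinants are line bundles on $M$. Since $\det E$ and $-K_Y$ are ample, we have $0<\rho<1$. A general deformation of a standard rational curve lies in $M^o$, and we consider only such curves.

\subsection{Transverse Cartan connections}

\begin{definition}
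A $G_0$-structure is \emph{projectable} if $F$ is integrable and $D/F$, with its $\bar L_0$-structure, is pulled back from the local leaf spaces of $F$.
\end{definition}

Let $\mathfrak d$ be the Lie algebra of graded derivations of $\fl_-$. By \cite[Section 5]{Ya}, $\fl$ is the prolongation of $(\fl_-,\fl_0)$ in all our cases, and $\mathfrak d=\fl_0$ unless $X$ is special.

\begin{lemma}\label{sigma}
If $\mu\ge2$, then $F$ is integrable. If $F$ is integrable, there is a section $\sigma$ of the bundle associated with $W^*\otimes\mathfrak d/\fl_0$ that vanishes if and only if the structure is projectable. In particular, the structure is projectable if $X$ is not special.
\end{lemma}

\begin{proof}
If $\mu\ge2$, then $W$ is the kernel of the bracket on $\fg_{-1}$. Hence $F$ is the Cauchy characteristic of $D$, so it is integrable and $[F,D]\subset D$. The last inclusion is trivial if $\mu=1$. The Bott connection along $F$ therefore preserves the filtration of $N$ and the bracket on its graded bundle. Let $\sigma$ be the covariant derivative of the $\bar L_0$-reduction with respect to this partial connection.
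\end{proof}

\begin{theorem}[\cite{Ta}; Theorem 3.1.14 of \cite{CS}]
Every $\bar L_0$-structure with symbol algebra $\fl_-$ is induced by a regular normal Cartan connection of type $(\fl,\bar P)$, unique up to a unique isomorphism.
\end{theorem}

For a projectable structure, the Cartan connections of the local leaf spaces thus patch together. We obtain a principal $\bar P$-bundle $\mathcal P$ with $N=\mathcal P\times_{\bar P}\fl/\mathfrak p$, and a connection $\nabla$ on $\mathcal P\times_{\bar P}\bar L$.

Let $f\colon B\to M^o$ be a map from a simply connected manifold such that $f^*\nabla$ is flat. This holds, for example, if $B=\PP^1$. In a parallel trivialization, the reduction $f^*\mathcal P$ becomes a map $\delta_f\colon B\to Y$, the \emph{development} of $f$. Then $f^*\mathcal P$ is the pull-back of $\bar L\to Y$, and $d\delta_f$ equals $df$ modulo $F$. Since $\PP F$ is associated with $\mathcal P$, there is a line bundle $A$ on $B$ such that
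\begin{equation}\label{dev}
f^*N=\delta_f^*TY,\qquad f^*F=\delta_f^*E\otimes A.
\end{equation}

\subsection{Two differential operators}
Let $\cH$ be the homogeneous bundle on $Y$ with fiber $\Hom(\fl_{-1},W)/U_0\ne0$. For a local section $c$ of $E$, define a section $\cD c$ of $\cH$ by
\[
\cD c(y)=\bigl[d(c-u)_y|_{D_Y}\bigr],\qquad\text{where } u\in U \text{ and } u(y)=c(y).
\]
For a function $g$, put $d_Dg=dg|_{D_Y}$. The highest weight of $U$ is orthogonal to $\alpha$, so Kostant's theorem \cite{Ko} gives $H^1(\fl_-,U)=\Hom(\fl_{-1},W)/U_0$. Thus $d_D$ and $\cD$ are the first operators in the Bernstein--Gelfand--Gelfand resolutions of $\CC$ and $U$. We need the following properties of these resolutions.

\begin{theorem}[\cite{CSS} and \cite{CD}]\label{bgg}
Let $(V,\cD_V)$ be $(\CC,d_D)$ or $(U,\cD)$. There are linear differential operators $\Sigma_0$ and $\Sigma_1$ on $Y$, taking sections of the source and the target of $\cD_V$ to $V$-valued functions and $V$-valued $1$-forms, such that $\Sigma_1\cD_V=d\Sigma_0$. The kernel of $\cD_V$ is the constant sheaf $V$. A section $b$ is locally in the image of $\cD_V$ if and only if $d\Sigma_1b=0$.
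\end{theorem}

\section{Standard rational curves}\label{s2}

\begin{definition}
A rational curve $f\colon\PP^1\to M^o$ is \emph{$F$-positive} if it is not everywhere tangent to $F$, and $f^*F$ is nef of positive degree.
\end{definition}

\begin{proposition}\label{standard}
If $f$ is a standard rational curve with $\deg f^*F>0$, then the structure is projectable and $f$ is $F$-positive.
\end{proposition}

Fix such a curve $f$. The image of $df$ is the summand $\cO(2)$, and the splitting type gives the following.
\begin{itemize}
\item[$(*)$] Quotients of $f^*TM$ are nef. A subbundle of rank $k$ has degree at most $k+1$. If it does not contain $\cO(2)$, all its summands have degree at most $1$.
\end{itemize}
For a vector bundle $\cV$ on $M^o$, let $\cV_f^+\subset\cV_{f(0)}$ be the fiber of the sum of the positive summands of $f^*\cV$. If $f^*F$ is nef, then $H^1(f^*F(-1))=0$, and hence
\begin{equation}\label{onto}
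H^0(f^*TM(-1))\to H^0(f^*N(-1))\quad\text{and}\quad TM_f^+\to N_f^+\quad\text{are onto.}
\end{equation}
To treat the special models, we need two lemmas.

\begin{lemma}\label{types}
If $X$ is special, one of the following holds.
\begin{enumerate}
\item[\rm(A)] The summands of $f^*F$ have degree $0$ or $1$, and $f$ is tangent to $D$. At each point, its tangent vector projects to a highest weight vector $z$ of $D/F\cong\fl_{-1}$. The positive part of $f^*(D/F)$ has fiber $\fl_0z$, and $z$ spans the only summand of degree greater than $1$. In the contact cases, $\deg f^*(TM/D)=1$.
\item[\rm(B)] The gradation is contact, $\deg f^*(TM/D)=2$, and all summands of $f^*F$ and $f^*(D/F)$ have degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Grothendieck's theorem, the pulled-back $G_0$-bundle reduces to $T\ltimes U_0$, where $T$ is a maximal torus of $R$. So each weight vector of $\fm$ has an integer degree. Each $T\ltimes U_0$-submodule of $\fg_{-1}$ defines a subbundle of $f^*D$. For a weight vector $z\in\fl_{-1}$, one such submodule is $\Pi(z)=\CC z+z\cdot U_0$. Let $\varphi>0$ be the slope of $f^*F$. The largest degree in $W$ is at least $1$.

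\emph{Case} III. For a suitable basis $e_i$ of $W$, the degrees of $e_ie_j$ and $e_i$ are $w_i+w_j$ and $w_i+a$. Here $w_1\ge\dots\ge w_m\ge0$, and the $w_i$ differ by integers. By $(*)$,
\[
\deg\Pi(e_1^2)=2w_1+(w_1+a)\le3.
\]
If $f^*F$ contained $\cO(2)$, then $w_1+a=2>w_2+a$ and $w_1\ge1$, violating this bound. So $\cO(2)$ maps nontrivially to $f^*N$, whence $w_1=1$ and $a=0$. If $w_2=1$, then both $\Pi(e_1^2)$ and $\Pi(e_2^2)$ would contain $\cO(2)$. Hence $w=(1,0,\dots,0)$, and (A) holds with $z=e_1^2$.

\emph{Case} II. The degrees in $\fl_{-1}$ are $h$, $h\pm b$, $h\pm c$ with $h\ge b\ge c\ge0$. Those in $W$ are $\varphi+(\pm b\pm c)/2$, so $2\varphi\in\mathbb Z$. For $z$ of degree $h+b$, the space $\Pi(z)$ has dimension $3$ and degree $h+2b+2\varphi\le4$. So $b\le1$. If $b=0$, then $f^*F=\cO(1)^4$ and $h\ge2$, giving $\deg f^*TM\ge14>n+1$. Hence $h=b=1$ and $\varphi=1/2$, and $c=0$ by integrality. Thus (A) holds, with
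\[
f^*F=\cO(1)^2\oplus\cO^2,\qquad f^*N=\cO(2)\oplus\cO(1)^3\oplus\cO.
\]

In the contact cases, put $\ell=\deg f^*(TM/D)\ge0$. The degrees in $W$ are $\varphi\pm s$ with $2s\in\mathbb Z_{\ge0}$. Let $e\in W$ have degree $\varphi+s$.

\emph{Case} VI. The degrees in $\fl_{-1}$ are $\ell/2\pm s$ and $\ell/2\pm3s$. From
\[
\deg\Pi(e^3)=\ell/2+3s+(\varphi+s)\le3
\]
we get $s\le1/2$. If $s=1/2$, then $\ell$ is odd, so $\ell=1$ and $\varphi=1/2$. This is (A). If $s=0$, then $f^*F=\cO(1)^2$ and $\deg f^*D=2+2\ell\le7$. All degrees in $\fg_{-1}$ are then at most $1$, so $f$ is not tangent to $D$ and $\ell=2$. This is (B).

\emph{Case} I, $m=3$. For a suitable basis $q_1,q_2$ of $Q$, the degrees in $q_i\otimes\Sym^2W$ are $h_i$ and $h_i\pm2s$, with $h_1\ge h_2$ and $h_1+h_2=\ell$. If $\ell=0$, then $f^*N$ is nef of degree zero, hence trivial. Then $s=0$ and $\cO(2)\subset f^*F=\cO(\varphi)^2$, contrary to $(*)$. So $\ell\ge1$ and $h_1\ge1$. From
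\[
\deg\Pi(q_1e^2)=h_1+2s+(\varphi+s)\le3
\]
we get $s\le1/2$. If $s=1/2$, then $h_1=1$ and $\varphi=1/2$. Moreover $h_2=0$, since otherwise $\langle q_1e^2,q_2e^2,e\rangle$ would have degree $5$. This is (A). If $s=0$, then $f^*F=\cO(1)^2$, and $W+q_1\otimes\Sym^2W$ has degree $2+3h_1\le6$. So $h_1=1$, the curve is not tangent to $D$, and $\ell=2$. This is (B).
\end{proof}

\begin{lemma}\label{prol}
Let $(W,\omega)$ be symplectic of dimension $4$. Let $\mathfrak n=W\oplus\wedge^2_0W$ be the graded Lie algebra whose bracket is the projection $\wedge^2W\to\wedge^2_0W$. Any distribution with symbol algebra $\mathfrak n$ admits a holomorphic connection as a vector bundle.
\end{lemma}

\begin{proof}
The group of graded automorphisms of $\mathfrak n$ is the reductive group $\CSp(W)$. If the first prolongation of $\mathfrak n$ vanishes, the graded frame bundle carries a Cartan connection of type $(\mathfrak n\oplus\mathfrak{csp}(W),\CSp(W))$ by \cite[Theorem 3.10.1]{Mo}. Indeed, that theorem only requires an invariant complement to the coboundaries, which exists by reductivity. The $\mathfrak{csp}(W)$-component is then the desired connection.

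Identify $\wedge_0^2W$ with the trace-free self-adjoint endomorphisms $z$ of $W$. Then $z^2=q(z)\id$ for a nondegenerate quadratic form $q$, and
\[
[x,y]=\omega(y,\cdot)x-\omega(x,\cdot)y+\tfrac12\omega(x,y)\id.
\]
An element of the first prolongation is a pair of linear maps $\xi\colon W\to\mathfrak{csp}(W)$ and $\zeta\colon\wedge^2_0W\to W$. Writing $\xi(x)=\lambda(x)\id+\xi_0(x)$ with $\xi_0(x)\in\mathfrak{sp}(W)$, its equations are
\[
2\lambda(x)z+\xi_0(x)z-z\xi_0(x)=-[x,\zeta(z)],\qquad \zeta([x,y])=\xi(x)y-\xi(y)x.
\]
Define $s\in W$ by $4\lambda(x)=\omega(x,s)$. Multiplying the first equation by $z$ and taking traces gives $z\zeta(z)=q(z)s$, so $\zeta(z)=zs$. Put $C_x=\omega(s,\cdot)x+\omega(x,\cdot)s$. The identity
\[
2[x,zs]=C_xz-zC_x-\omega(x,s)z
\]
then gives $\xi_0(x)=-C_x/2$. Choose $x,y\perp s$ with $\omega(x,y)=1$. The second equation reads $s/2=-s$. So $s=0$, and $\xi$ and $\zeta$ vanish.
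\end{proof}

\begin{proof}[Proof of Proposition \ref{standard}]
\emph{Suppose that $X$ is not special.} The structure is projectable, and $f^*F=\delta_f^*E\otimes\cO(a)$. If $\delta_f$ were constant, then $\cO(2)\subset\cO(a)^r$, contrary to $(*)$. So $f$ is not everywhere tangent to $F$, and the summands of $f^*F$ have degree at most $1$. If $r=2$ or $a\ge0$, it follows that $f^*F$ is nef.

Let $a\le-1$, so that $d:=\deg\delta_f^*E\ge r+1$. In case IV we have $c_1(Y)=(2m-r+1)c_1(E)$ and $n=r(2m-r+1)-\binom r2$. Hence $\deg f^*TM>n+1$, which is impossible.

In case V we have $c_1(Y)=5c_1(E)$ and $n=23$, so $d=4$ and $a=-1$. If $f^*F$ is not nef, then $\delta_f^*E$ has a trivial summand. The spaces $E^*_{\delta_f(t)}\subset U^*$ then contain a common line. Thus $\delta_f$ lies in the image $Y'\subset Y$ of a fiber of
\[
\PP E^*=L/P_{\alpha_2,\alpha_4}\longrightarrow L/P_{\alpha_4}\subset\PP U^*.
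\]
Here $Y'\cong B_3/P_{\alpha_2}$ has dimension $7$ and $c_1(Y')=4c_1(E)$. The preimage of $\delta_f^*TY'$ in $f^*TM$ has rank $10$ and degree $17$, contrary to $(*)$.

\emph{Suppose that $X$ is special.} By Lemma \ref{types}, $f$ is $F$-positive. Its small deformations are standard, have the same type (A) or (B), and cover an open set. So it suffices to check identities between tensors at $x=f(0)$. In type (B), $\sigma$ takes values in a bundle whose pull-back is a sum of copies of $\cO(-1)$. Hence $\sigma=0$.

Assume (A). Let $S\subset(D/F)_x$ be the cone of highest weight vectors. Deform $f$ while fixing $f(0)=x$. The differential of $f\mapsto f'(0)$ has image $TM_f^+$. By \eqref{onto}, its projection to $N_x$ contains $\fl_0z=T_zS$. So the vectors $z$ fill an open subset of $S$, and any algebraic condition they satisfy holds on all of $S$.

We first show that the Frobenius tensor $\kappa\colon\wedge^2F\to N$ vanishes in cases II and III. In case III, degrees give $\kappa(e,W)\subset e\cdot W$ for all $e\in W$. Thus $\kappa(e,e')\in\CC ee'$ for independent $e,e'$. As $\kappa(e,e')=\kappa(e,e+e')$, we get $\kappa=0$.

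In case II, $F_f^+$ is the Lagrangian plane $\Lambda$ with $\wedge^2\Lambda=\CC z$, and $N_f^+=z^\perp$. Degrees give
\[
\kappa(z)\in\CC z,\qquad \kappa(\Lambda\wedge W)\subset z^\perp
\]
for all null vectors $z$. So $\kappa$ is a scalar on $\wedge_0^2W$. It kills the invariant bivector, which lies in every $\Lambda\wedge W$. Hence $\kappa$ is a section of the line bundle of multiples of the projection $\wedge^2W\to\wedge^2_0W$. This line bundle has degree $0$ on $f$. If $\kappa\not\equiv0$, a general deformation of $f$ therefore lies in $\{\kappa\ne0\}$. On that set $F$ has a connection by Lemma \ref{prol}, contradicting $\deg f^*F>0$.

Thus $F$ is integrable in all cases. Applying $\sigma$ to $z$ gives a bundle map from $f^*F\otimes\cO(2)$ to the quotient of $f^*(D/F)$ by its positive part. This map is zero by degrees. So for $v\in F_x$, any representative of $\sigma(v)$ in $\mathfrak d\subset\mathfrak{gl}(\fl_{-1})$ is tangent to $S$. Now $\PP S$ is a quadric, a second Veronese variety, a twisted cubic, or the Segre product of a line and a conic. In each case the Lie algebra of linear automorphisms of $S$ is $\fl_0$. Therefore $\sigma=0$.
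\end{proof}

\section{Vanishing of sections}\label{s3}

In this section, $M$ is a compact K\"ahler manifold with a projectable structure modeled on $X$, and we assume that there is an $F$-positive curve $f$. By \eqref{dev}, $f^*N$ is nef, so $f$ is free. Small deformations of $f$ are $F$-positive.

Put $x=f(0)$ and fix a point of $\mathcal P_x$. It normalizes the developments of all curves through $x$, so that they send $0$ to the base point $o\in Y$.

\begin{lemma}\label{move}
For every $p\in\bar P$ near the identity, there is a small deformation $f_p$ of $f$ with $f_p(0)=x$ and $\delta_{f_p}=p\circ\delta_f$.
\end{lemma}

\begin{proof}
The deformations of $f$ fixing $f(0)$ form a manifold with tangent space $H^0(f^*TM(-1))$. Consider a family $\PP^1\times\Delta\to M^o$ of them, over a disc with coordinate $t$. Contracting the curvature of the pull-back of $\nabla$ with $\partial_t$ gives, on each $\PP^1$, a $1$-form with values in a trivial bundle. So this curvature vanishes, and the whole family develops into $Y$, with $\{0\}\times\Delta$ mapped to $o$. Hence the differential of $f\mapsto\delta_f$ is the first map in \eqref{onto}. Thus $f\mapsto\delta_f$ is a submersion to the space of maps $(\PP^1,0)\to(Y,o)$.
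\end{proof}

Translation by $p$ gives an isomorphism $f^*\mathcal P\cong f_p^*\mathcal P$ which acts by $p$ over $0$. The induced isomorphism of $\bar L_0$-bundles lifts to the $R$-bundles. Indeed, two lifts of an $\bar L_0$-bundle differ by a line bundle, and $\deg f_p^*F=\deg f^*F$. So, for a bundle associated with $\mathcal P$ or with an irreducible $R$-module, the degree filtration of the fiber at $x$ defined by $f_p$ is the $p$-translate of the one defined by $f$.

\begin{proposition}\label{vanish}
Let $\cV$ be associated with an $R$-subquotient of
\[
W^{\otimes i}\otimes(W^*)^{\otimes j}\otimes(\fl_{-1}^*)^{\otimes k},\qquad i\le j,\quad i<j+k.
\]
Then $H^0(M^o,\cV)=0$.
\end{proposition}

\begin{proof}
We may assume that the module is irreducible. The slope $\varphi$ of $f^*F$ is positive. So is the slope $\lambda$ of $f^*(D/F)$, because $\det D_Y$ is ample and $\delta_f$ is not constant. The slope of $f^*\cV$ is determined by the central character, and equals $(i-j)\varphi-k\lambda<0$. So the nonnegative summands of $f^*\cV$ span a proper subspace of $\cV_x$.

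The value at $x$ of a section lies in this subspace. By Lemma \ref{move}, it also lies in all translates of this subspace by $p$ near the identity. By irreducibility it is zero. As $f$ varies, $x$ fills an open set.
\end{proof}

\begin{proposition}\label{rc}
The manifold $M$ is projective, and $M^o$ is simply connected and has no nonzero holomorphic $2$-form. The connection $\nabla$ is flat.
\end{proposition}

\begin{proof}
Choose an $F$-positive curve $f$ for which $h^0(f^*T^*M)$ is minimal. This number is the codimension of $TM_f^+$. Glue the free curves $f$ and $f_p$ at $0$ and smooth the union inside $M^o$. The resulting curve $\tilde f$ is $F$-positive, since nefness is preserved and degrees add. By semicontinuity,
\[
h^0(\tilde f^*T^*M)\le\operatorname{codim}\,(TM_f^++TM_{f_p}^+).
\]
Minimality gives $TM_{f_p}^+\subset TM_f^+$. Hence $TM_f^+$ contains the spaces $pF_f^+$, which span $F_x$. By \eqref{onto}, we also have $pN_f^+=N_{f_p}^+\subset N_f^+$.

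Since $T^*Y\subset Y\times\fl^*$, the space $I=H^0(\delta_f^*T^*Y)$ is a proper subspace of $\fl^*$. It is the annihilator of $N_f^+$ in $T_o^*Y$, so it is invariant under the stabilizer of $\delta_f(0)$. The same argument applies at every point of $\PP^1$. As $\delta_f$ is not constant and $P$ is maximal, $I$ is $L$-invariant. Thus $I=0$, and $TM_f^+=T_xM$.

So $f^*TM$ is ample. A $2$-form with values in a bundle that is trivial on rational curves vanishes along all small deformations of $f$, hence identically. This applies to scalar forms and to the curvature of $\nabla$. By Kodaira's theorem $M$ is projective. It is rationally connected, so it is simply connected, and so is $M^o$.
\end{proof}

\section{Geometric structures}\label{s4}

\begin{proposition}\label{chart}
Let $B$ be a simply connected manifold with a $G_0$-structure. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $B=M^o$, under the assumptions of Section \ref{s3}.
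\item[\rm(b)] The structure is locally flat.
\end{enumerate}
Then there is a local biholomorphism $B\to X^o$ preserving the structures. Moreover, every equivalence between connected open subsets of $X^o$ is the restriction of an element of $G$.
\end{proposition}

\begin{proof}
In case (b), the Frobenius tensor of $F$, the tensor $\sigma$ and the curvature of $\nabla$ vanish in turn on an open set, hence everywhere. So in both cases $\nabla$ is flat. The development of the identity is a submersion $\pi\colon B\to Y$ with $\ker d\pi=F=\pi^*E\otimes A$.

By a \emph{chart} we mean an open embedding over $Y$ of an open subset of $B$ into the total space of $E$, whose differential $F\to\pi^*E$ comes from a trivialization of $A$. A chart preserves $D$ and the $R$-structure.

We construct and normalize charts in four steps. Each obstruction will be a global section of a bundle as in Proposition \ref{vanish}, or a global $2$-form. In case (a) it vanishes by Section \ref{s3}. In case (b), a local equivalence with $X^o$ becomes a chart after composition with an element of $L$, by the uniqueness of the transverse Cartan connection. Each obstruction vanishes on the domain of this chart, and hence on $B$.

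\emph{Step 1.} Choose a local frame $e_i$ of $E$ and a local generator $t$ of $A$, and put $\xi_i=e_i\otimes t$. The formula $\theta(\xi_i,\xi_j)=[\xi_i,\xi_j]$ defines a local section $\theta$ of $\wedge^2F^*\otimes F$, independent of the frame $e_i$. Replacing $t$ by $gt$ adds $d_F\log g\wedge\id$ to $\theta$, where $d_F$ is the differential along the leaves. So $\theta$ modulo $F^*\wedge\id$ is a global section, and it vanishes.

Thus $\theta=\eta\wedge\id$, where $\eta$ is unique because $r\ge2$. Then $d_F\eta$ is a global section of $\wedge^2F^*$, so it vanishes too. We can therefore choose $t$ locally so that the $\xi_i$ commute. Their flows, starting from a local section of $\pi$, give a chart.

Write $(y,v)$, with $v\in E_y$, for the coordinates in a chart. Two charts satisfy $dv'=g\,dv$ along the fibers. Since $r\ge2$, the function $g$ is locally constant along the fibers. So locally
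\[
v'=g(y)v+c_0(y).
\]

\emph{Step 2.} In a chart, the admissible splittings are described by a function $\Phi(y,v)\in\cH_y$. Namely, a local section $c$ has admissible differential at $y$ if and only if $\cD c(y)=\Phi(y,c(y))$. The chart is an equivalence exactly when $\Phi=0$. By the Leibniz rule, a change of chart gives
\begin{equation}\label{change}
\Phi'(y,gv+c_0)=g\,\Phi(y,v)+[d_Dg\otimes v]+\cD c_0.
\end{equation}
Define $\iota\colon D_Y^*\to\Hom(E,\cH)$ by $\iota(a)v=[a\otimes v]$. This map is nonzero and $D_Y^*$ is irreducible, so it is injective. Differentiating \eqref{change} gives
\[
\partial_{v'}\Phi'=\partial_v\Phi+\iota(d_D\log g).
\]
So $\partial_v\Phi$ modulo the image of $\iota$ is a global section, with $(i,j,k)=(1,1,1)$ in the notation of Proposition \ref{vanish}. Hence $\partial_v\Phi=\iota(a)$, where $a'=a+d_D\log g$. Now $\partial_va$ is a global section of $F^*\otimes(D/F)^*$, and it vanishes. Therefore
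\[
\Phi(y,v)=[a(y)\otimes v]+b(y).
\]

\emph{Step 3.} Apply Theorem \ref{bgg} with $V=\CC$. The forms $\pi^*d\Sigma_1a$ patch to a global $2$-form, which vanishes. So $a$ is locally in the image of $d_D$, and we may take $a=0$ in all charts. The transition factors $g$ are then locally constant. As $B$ is simply connected, we may rescale the charts by constants so that $g=1$.

\emph{Step 4.} Now $b'=b+\cD c_0$. Apply Theorem \ref{bgg} with $V=U$. The forms $\pi^*d\Sigma_1b$ patch to a global $U$-valued $2$-form, which vanishes. So we may take $b=0$, and all charts are equivalences. They differ by translations in $\ker\cD=U$. As $B$ is simply connected, they glue to the required map.

Finally, consider an equivalence between connected open subsets of $X^o$. After composition with an element of $L$, it is locally a change of chart with $\Phi=\Phi'=0$. By \eqref{change}, $g$ is constant and $c_0\in U$. So the equivalence belongs to $G$.
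\end{proof}

\begin{proposition}\label{chern}
If a structure of a compact manifold $M$ modeled on $X$ is locally flat, then $c_1(F)=\rho\,c_1(M)$ in $H^2(M,\mathbb R)$.
\end{proposition}

\begin{proof}
Choose an integer $k>0$ with $k\rho\in\mathbb Z$, and consider the line bundle $(\det F)^k\otimes K^{k\rho}$. On $X^o$ it has a nowhere vanishing section, unique up to a constant. So $G$ multiplies this section by constants.

By Proposition \ref{chart}, the universal cover of $M^o$ maps to $X^o$, equivariantly for a homomorphism $\pi_1(M^o)\to G$. Hence the corresponding line bundle on $M^o$ has a flat connection. This connection extends to $M$ by Hartogs' theorem.
\end{proof}

For the last implication we use two further results. The second is needed only when $\mu\ge2$ and $M$ is not assumed uniruled.

\begin{theorem}\label{psef}
Let $M$ be a compact K\"ahler manifold.
\begin{enumerate}
\item[\rm(1)] {\rm(\cite{De})} A saturated subsheaf $D\subset TM$ is integrable if $\det(TM/D)^*$ is pseudoeffective.
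\item[\rm(2)] {\rm(\cite{BDPP} for projective $M$, \cite{Ou} in general)} If $K_M$ is not pseudoeffective, then $M$ is uniruled.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Let $M$ be a compact K\"ahler manifold with a geometric structure modeled on $X$. If $\mu=1$, assume that $M$ is uniruled. Then conditions {\rm(1)--(4)} of the Main Theorem are equivalent.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(4). By Propositions \ref{standard}, \ref{rc} and \ref{chart}, $M$ is projective, $M^o$ is simply connected, and there is a local biholomorphism $\psi\colon M^o\to X^o$ preserving the structures. The vector fields in $\fg$ pull back to $M^o$ and extend to $M$. Since $M$ is compact, they integrate to an action of the universal cover $\tilde G$ of $G$.

The connected set $M^o$ lies in one open orbit $\Omega$, which is simply connected. So is $X^o$. The stabilizers of $x\in M^o$ and of $\psi(x)$ are therefore connected. They have the same Lie algebra, so they are equal. Thus $\psi$ extends to a biholomorphism $\Omega\to X^o$.

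Both complements have codimension at least two, so $\psi$ identifies the anticanonical rings of $M$ and $X$. Hence $\psi$ is birational and is an isomorphism in codimension one. It follows that $M$ has Picard number one and that $-K_M$ is ample. Taking $\operatorname{Proj}$ of the anticanonical rings extends $\psi$ to an isomorphism $M\to X$.

The implication (4)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(2) is Proposition \ref{chern}.

(2)$\Rightarrow$(1). Suppose that $\mu\ge2$. The determinants of the modules $\fl_{-p}$ are positive rational multiples of one character of $\bar L_0$. So $c_1(TM/D)$ is a positive multiple of $c_1(N)=(1-\rho)c_1(M)$. Since $D$ is not integrable, Theorem \ref{psef} shows that $K_M$ is not pseudoeffective, and that $M$ is uniruled.

Thus $M$ is uniruled in all cases. A general fiber of its rational quotient \cite{Ca} is a rationally connected projective manifold of positive dimension, with trivial normal bundle. It contains a standard rational curve \cite[IV.2.9]{Kol}, which is also standard in $M$. For a general deformation $f$ of this curve, $\deg f^*F=\rho\deg f^*TM>0$.
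\end{proof}

\begin{remark}
Neither assumption on $M$ can be dropped. If $\mu=1$, then $\fm$ is abelian, and every complex torus of dimension $n$ has a locally flat structure. For any $\mu$, remove the zero section from $X^o$ and divide by $v\mapsto2v$. The result is a compact non-K\"ahler manifold with a locally flat structure.
\end{remark}

\section{Nonflat geometric structures}\label{s5}

In this section $\mu=1$, so a $G_0$-structure is simply a reduction of the tangent bundle to $G_0\subset\GL_n$. We begin with two lemmas for case III. Let $V$ have dimension $m+1$, and let $k\subset V$ be a line. The stabilizer of $k$ in $\GL(V)$ acts on the exact sequence
\[
0\to k\otimes V/k\to\Sym^2V/k^2\to\Sym^2(V/k)\to0,
\]
and its image in the general linear group of the middle term is $G_0$.

\begin{lemma}\label{curve}
In case {\rm III}, there is a morphism $\gamma\colon\PP^1\to\GL_n/G_0$ for which the subspaces $F_t\subset\CC^n$ defined by $\gamma(t)$ form a bundle of degree $-m(m+1)$.
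\end{lemma}

\begin{proof}
Put $\cV=\cO^{m-1}\oplus\cO(-1)^2$. Embed $k=\cO(-m-2)$ in $\cV$ by the forms
\[
x^iy^{m+2-i}\ \ (2\le i\le m),\qquad x^{m+1},\qquad y^{m+1}.
\]
Then $\mathcal T=\Sym^2\cV/k^2$ has a reduction to $G_0$ and has degree zero. Its subbundle $k\otimes\cV/k$ has degree $-m(m+1)$.

The space $H^0(\mathcal T^*(-1))$ is the kernel of
\[
H^0\bigl((\Sym^2\cV^*)(-1)\bigr)\to H^0(\cO(2m+3)).
\]
The natural basis of the source maps to the monomials with $x$-exponents
\[
0,1;\qquad 2,\dots,m;\qquad m+1,m+2;\qquad m+3,\dots,2m+1;\qquad 2m+2,2m+3.
\]
These are distinct, so the kernel is zero. Hence $\mathcal T$ is trivial, and its reduction defines $\gamma$.
\end{proof}

For $t\in\CC$, let $H_t\subset\GL_n$ be the stabilizer of $\gamma(t)$. We may assume that $H_0=G_0$.

\begin{lemma}\label{generate}
Let $K\supset\CC$ be a field. The subgroup $\Gamma_K\subset\GL_n(K)$ generated by the $H_t(K)$ contains every matrix whose determinant is a square. If $4\nmid m$, it is all of $\GL_n(K)$.
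\end{lemma}

\begin{proof}
The group $\Gamma_\CC$ is closed and connected. Let $\mathfrak a$ be its Lie algebra. The only nonzero proper $H_t$-submodule of $\CC^n$ is $F_t$, and it varies with $t$. So $\mathfrak a$ acts irreducibly, and its trace form is nondegenerate.

Write $\CC^n=W\oplus\Sym^2W$. The projector onto $W$ lies in $\mathfrak a$ and grades it. We have $U_0=W^*\subset\mathfrak a\cap\Hom(\Sym^2W,W)$. By duality, $\mathfrak a$ contains the unique copy of $W$ in $\Hom(W,\Sym^2W)$, which consists of the multiplications.

Let $e_i$ be a basis of $W$, with dual derivations $\partial_i$. The commutator of $\partial_1\colon\Sym^2W\to W$ with multiplication by $e_2$ acts as $e_2\partial_1$ on $W$ and as $-e_2\partial_1$ on $\Sym^2W$. Adding $e_2\partial_1\in\fl_0$, we obtain a nonzero element of $\mathfrak{sl}(W)\oplus0$. Hence $\mathfrak a\supset\mathfrak{gl}(W)\oplus0$.

In particular, $\mathfrak a$ contains a projector of rank one, with image $\CC e$ and kernel $T'$. The space $\CC e+(\mathfrak a\cap\Hom(\CC e,T'))e$ is $\mathfrak a$-invariant. So $\mathfrak a\supset\Hom(\CC e,T')$, and dually $\mathfrak a\supset\Hom(T',\CC e)$. Therefore $\Gamma_\CC=\GL_n(\CC)$.

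Thus $\Gamma_K$ contains $\GL_n(\CC)$ and the scalars $K^*$ on $W$. By conjugation it contains all elementary matrices, and hence $\SL_n(K)$. For $a\in K^*$, consider the scalar $a$ on $W$, the scalar $a$ on $\Sym^2W$, and $\operatorname{diag}(a,1,\dots,1)\in\GL(W)$. These elements of $G_0(K)$ have determinants $a^m$, $a^{m(m+1)/2}$ and $a^{m+2}$. The greatest common divisor of the exponents is $2$ if $4\mid m$, and $1$ otherwise.
\end{proof}

\begin{theorem}\label{flex}
Let $X$ be as in case {\rm II} or {\rm III}, and let $M$ be a projective manifold of dimension $n$. In case {\rm III} with $4\mid m$, assume that $K_M$ has a square root. Then $M$ has geometric structures modeled on $X$ for which $F$ has arbitrarily negative degree with respect to a fixed polarization. In particular, it has structures that are not locally flat.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Proposition \ref{chern}.

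\emph{Case} II. Let $V=\CC^5$, and let $\eta\in\wedge^2V^*$ have rank four, with kernel $k$. The hyperplane $\eta^\perp\subset\wedge^2V$ is an extension of $\wedge_0^2(V/k)$ by $k\otimes V/k$. The stabilizer of $[\eta]$ in $\GL(V)$ acts on it through $G_0$. So the tautological hyperplane bundle $\mathcal T$ on $\PP^9=\PP(\wedge^2V^*)$ has a reduction to $G_0$ outside $\Gr(2,5)$, which has codimension three. If $h$ is the hyperplane class, then $c_1(\mathcal T)=-h$. The line $k$ is spanned by $\eta\wedge\eta$, so $c_1(k)=-2h$ and $c_1(k\otimes V/k)=-6h$.

Choose a line bundle $A$ such that $T^*M\otimes A$ is globally generated. Ten general sections generate it outside codimension two. There they define a map $\nu$ to $\PP^9$ with $TM=\nu^*\mathcal T\otimes A$. After composing $\nu$ with a general element of $\GL_{10}$, the preimage of $\Gr(2,5)$ has codimension at least three, by Kleiman's transversality theorem. Since $G_0$ contains the scalars, we obtain a structure modeled on $X$. It satisfies
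\[
c_1(F)=6c_1(M)-50c_1(A),
\]
and $A$ can be arbitrarily ample.

\emph{Case} III. Let $K=\CC(M)$. A rational frame of $TM$ identifies its stalk at each prime divisor $v$ with a lattice $\Lambda_v\subset K^n$ over the valuation ring $\cO_v$. All but finitely many $\Lambda_v$ are \emph{trivial}, that is, equal to $\cO_v^n$. If $4\mid m$, choose the frame so that the divisor of its determinant is even. By Lemma \ref{generate}, every $\Lambda_v$ is a $\Gamma_K$-translate of $\cO_v^n$. Call $\Lambda_v$ \emph{simple} if $\Lambda_v=h\cO_v^n$ for some $t\in\CC$ and $h\in H_t(K)$.

We claim that the frame can be chosen so that all $\Lambda_v$ are simple. Each $H_t$ is a connected linear algebraic group over $\CC$, hence a rational variety. So it satisfies weak approximation with respect to any finite set of these valuations. Also, stabilizers of lattices are open. Thus, given $v_0$ and $h\in H_t(K)$, there is $g\in H_t(K)$ such that
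\[
g\Lambda_{v_0}=h\Lambda_{v_0},\qquad g\Lambda_v=\Lambda_v\ \text{ for all other nontrivial }\Lambda_v.
\]
At the remaining divisors, $g\Lambda_v=g\cO_v^n$ is simple, and it is trivial for almost all $v$. Change the frame by $g$. Finitely many such changes make $\Lambda_{v_0}$ trivial without creating any other nonsimple lattice. Doing this for each nonsimple lattice in turn proves the claim.

So there is a finite set $J$ such that $\Lambda_v$ is trivial for $v\notin J$, and $\Lambda_v=h_v\cO_v^n$ with $h_v\in H_{t_v}(K)$ for $v\in J$. Put $Z=\GL_n/G_0$. For $\tau\in K$, the point $\gamma(\tau)\in Z(K)$ is a rational reduction of $TM$ to $G_0$. It is regular at each $v\notin J$, because $\PP^1(K)=\PP^1(\cO_v)$. It is regular at $v\in J$ if and only if
\[
h_v^{-1}\gamma(\tau)\in Z(\cO_v).
\]
This condition is $v$-adically open in $\tau$. It holds for $\tau=t_v$, since $h_v$ fixes $\gamma(t_v)$. By weak approximation, choose $\tau$ close to $t_v$ at every $v\in J$. The reduction is then regular at the generic point of every prime divisor. So it is a geometric structure of $M$ modeled on $X$.

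Let $w(t)\in\wedge^m\CC^n$ be the Pl\"ucker vector of $F_t$, a nowhere vanishing polynomial of degree $m(m+1)$. Then $w(\tau)$ is a rational section of $\det F$. At $v\in J$, its order is that of $h_v^{-1}w(t_v)$, provided that $\tau$ is close enough to $t_v$. Hence its divisor is
\[
\Delta_0-m(m+1)\,(\tau)_\infty,
\]
where $\Delta_0$ is independent of $\tau$ and $(\tau)_\infty$ is the polar divisor. By weak approximation again, $\tau$ can be given a pole of arbitrarily high order along a prime divisor not in $J$.
\end{proof}

\begin{remark}
The parity condition is necessary. In case III, $G_0$ is the stabilizer of $k$ modulo $\pm1$, and its determinant on $\CC^n$ is $(\det_{V/k})^{m+2}(\det_k)^m$. When $4\mid m$, this is the square of a character of $G_0$.
\end{remark}

\end{document}
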